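# Large-data global classical solutions of the inertial Ericksen–Leslie system with arbitrary Frank constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Luo proved that the damped inertial Ericksen–Leslie system with equal Frank constants has global classical solutions for small Sobolev data. We allow arbitrary positive Frank constants and any strictly dissipative Leslie coefficients. In two dimensions we prove global existence for data of any size, provided the inertial constant lies below a threshold depending only on that size. In three dimensions the same holds under one scale-invariant condition at the $H^1$ level. We also characterize the data whose solutions are global and uniformly bounded for all small inertia: they are exactly those for which the parabolic system has a bounded global solution.

## 1. Introduction

### 1.1. The system

Let $n\in\{2,3\}$. The unknowns on $\mathbb R^n$ are a velocity $u$ and a director $d\in\mathbb S^{n-1}$. Write $(\nabla u)_{ij}=\partial_ju_i$, and let $A$ and $\Omega$ be its symmetric and skew parts. Put
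$$D=\partial_t+u\cdot\nabla,\qquad F=\nabla d,\qquad F_j=\partial_jd,\qquad P=I-d\otimes d .$$
The Oseen–Frank energy is given by
$$2W=k_1(\operatorname{div}d)^2+k_2(d\cdot\operatorname{curl}d)^2+k_3|d\times\operatorname{curl}d|^2+(k_2+k_4)\big[\operatorname{tr}(F^2)-(\operatorname{div}d)^2\big].$$
For $n=2$ we identify $d$ with $(d_1,d_2,0)$. The Ericksen–Leslie system with inertial constant $\rho$ is
$$
\begin{aligned}
&Du+\nabla p=\operatorname{div}(\sigma-\tau),\qquad \operatorname{div}u=0,\\
&Dd=w,\qquad \rho\,(Dw+|w|^2d)=h+g,\qquad |d|=1 .
\end{aligned}\tag{1.1}
$$
Here $\tau_{ij}=F_i\cdot W_{F_j}$ and $h=P(\partial_jW_{F_j}-W_d)$. With $N=w-\Omega d$, $\lambda_1=\mu_2-\mu_3$ and $\lambda_2=\mu_5-\mu_6$,
$$
\begin{aligned}
\sigma&=\mu_1(d\cdot Ad)\,d\otimes d+\mu_2N\otimes d+\mu_3d\otimes N+\mu_4A+\mu_5Ad\otimes d+\mu_6d\otimes Ad,\\
g&=\lambda_1N+\lambda_2PAd .
\end{aligned}
$$
The system of [1] is the case $k_1=k_2=k_3=1$, with $\rho_1=\rho$. The case $\rho=0$ is the *parabolic system*.

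The dissipation density $Q=\sigma:\nabla u-g\cdot w$ equals
$$Q=\mu_1(d\cdot Ad)^2+\mu_4|A|^2+(\mu_5+\mu_6)|Ad|^2-\lambda_1|N|^2+(\mu_2+\mu_3-\lambda_2)N\cdot Ad .$$

**Standing assumptions.** We assume $k_1,k_2,k_3>0$ and Leslie's strict dissipation inequality: for some $c>0$,
$$Q\ge c\,(|A|^2+|N|^2)\quad\text{for all unit } d,\text{ symmetric trace-free }A,\text{ and }N\perp d. \tag{D}$$
This implies $\lambda_1<0$. We do not assume Parodi's relation $\mu_2+\mu_3=-\lambda_2$.

Fix an integer $s\ge3$, that is, $s>n/2+1$. *Data* are triples with $u_0,\nabla d_0,w_0\in H^s$, $\operatorname{div}u_0=0$, $|d_0|=1$ and $d_0\cdot w_0=0$. We write $\|\cdot\|$ for the $L^2$ norm, $\|\cdot\|_p$ for the $L^p$ norm, and
$$U=(u,F),\qquad V=(\nabla u,w),$$
$$E(t)=\|U\|_{H^s}^2+\rho\|w\|_{H^s}^2,\qquad X(T)=\sup_{[0,T]}E+\int_0^T\|V\|_{H^s}^2\,dt .$$
For $\rho\geq0$, a *solution on $[0,T]$* is one with $X(T)<\infty$. A *global solution* is a solution on every $[0,T]$. The pressure is eliminated by the Leray projection $\mathbb P$.

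### 1.2. Previous results

Jiang and Luo [1] assume equal Frank constants and Parodi's relation. They prove local well-posedness. They also prove global existence for small $E(0)$ when
$$\mu_1\ge0,\quad\mu_4>0,\quad\lambda_1<0,\quad \mu_5+\mu_6+\lambda_2^2/\lambda_1\ge0. \tag{1.2}$$
Completing the square shows that these hypotheses imply (D). In the same setting they later justified the limit $\rho\to0$ on $\mathbb T^3$, globally in time, for small data [2].

For undamped models with equal constants, global existence for small localized data is due to Cai–Wang [3] and Huang–Jiang–Luo–Zhao [4] in three dimensions. In two dimensions it is due to X. Wang [6], following the almost global result of Huang–Jiang–Zhao [5].

For large data, short-time strong solutions were also obtained by Chechkin–Ratiu–Romanov–Samokhin [7]. Global weak solutions are known for Poiseuille flows [8, 9]. Chen–Huang–Liu [8] showed that one-dimensional Poiseuille flows with unequal Frank constants can form singularities, despite the damping.

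To my knowledge, all previous global theorems for classical solutions of the multidimensional Cauchy problem with $\rho>0$ require both small data and equal Frank constants. See also the account in [9].

### 1.3. New results

**Theorem 1.** There is $c_*>0$, depending only on the $k_i$ and $\mu_i$, such that for every $M>0$ there are $\rho_*(M)\in(0,1]$ and $C_M$ with the following property. Let $0<\rho\le\rho_*(M)$ and $E(0)\le M$. If $n=2$, assume nothing more. If $n=3$, assume
$$\big(\|U_0\|^2+\rho\|w_0\|^2\big)\big(\|\nabla U_0\|^2+\rho\|\nabla w_0\|^2\big)\le c_* . \tag{1.3}$$
Then (1.1) has a unique global solution, and
$$X(\infty)+\int_0^\infty\|\nabla^2d\|_{H^{s-1}}^2\,dt\le C_ME(0). \tag{1.4}$$
Any higher Sobolev regularity of the data persists for all time.

**Corollary 2.**

(i) For every $\bar\rho>0$ there is $\epsilon_0>0$ such that $0<\rho\le\bar\rho$ and $E(0)\le\epsilon_0$ imply global existence, with $X(\infty)\le C(\bar\rho)E(0)$.

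(ii) Let $n=2$, and fix any $\rho>0$ and any data. For all small $\ell>0$, the data $(\ell u_0(\ell x),\,d_0(\ell x),\,\ell w_0(\ell x))$ generate a global solution. Their physical energy $\int(|u|^2+\rho|w|^2+2W)$ is independent of $\ell$, so it can be arbitrarily large.

Part (i) contains the global theorem of [1] and extends it to all Frank constants and to condition (D). Proposition 4 below likewise extends the local theorem of [1].

**Theorem 3.** Fix data independent of $\rho$. The following are equivalent.

(a) The parabolic system has a global solution $(\bar u,\bar d)$ with data $(u_0,d_0)$ and $\sup_{t\geq0}\|\bar U\|_{H^s}<\infty$.

(b) For all sufficiently small $\rho>0$ the solution of (1.1) is global, and $X(\infty)$ is bounded independently of $\rho$.

If $n=2$, both statements hold for all data. Whenever they hold, we have for every $T<\infty$ and all small $\rho$
$$\sup_{[0,T]}\big(\|u-\bar u\|^2+\|d-\bar d\|_{H^1}^2\big)+\int_0^T\|V-\bar V\|^2dt\le C_T\big(\rho\|J_0\|^2+\rho^2\big), \tag{1.5}$$
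where $J_0=(h+g)|_{t=0}$ and $C_T$ is independent of $\rho$.

We make no global claim for $\lambda_1=0$, or for arbitrary data at a fixed $\rho$. The singularities in [8] suggest that some relation between $\rho$ and the data is necessary, but we do not prove this.

**Method and credits.** We prove parabolic estimates below the top order, with errors of size $\sqrt\rho$, and a hyperbolic estimate at the top order. Large-data existence for a small relaxation parameter is known for hyperbolic Navier–Stokes equations [10, 11], and we follow that general strategy.

The key planar ingredient is Lemma 9, a coercivity estimate for $h$ at arbitrary energy. It is an anisotropic, circle-valued counterpart of the rigidity theorem of Lei–Li–Zhang [12]. Propagating $|d|=1$ by a wave equation, and recovering elastic dissipation from a cross term, are ideas used in [1].

## 2. Preliminaries and local existence

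Constants $c,C$ and nondecreasing functions $\Phi$ may change from line to line. Unless stated otherwise, they depend only on $s$, the $k_i$ and the $\mu_i$. We use the Moser inequalities
$$\|\nabla^if_1\,\nabla^jf_2\|\le C\big(\|f_1\|_\infty\|\nabla^{i+j}f_2\|+\|f_2\|_\infty\|\nabla^{i+j}f_1\|\big),$$
$$\Big\|\prod_i\nabla^{m_i}f_i\Big\|\le C\prod_i\|f_i\|_{H^m}\qquad\Big(m\ge2,\ \sum_i m_i\le m\Big).$$

The chain rule gives
$$\operatorname{div}\tau=\nabla W+F^{\mathsf T}h. \tag{2.1}$$
The last bracket in $W$ is a null Lagrangian. It does not affect $h$, and by (2.1) it affects only the pressure in (1.1). As in Hardt–Kinderlehrer–Lin [13], we may therefore replace its coefficient by $\kappa=\min(k_1,k_2,k_3)$.

Since $|F|^2=\operatorname{tr}(F^2)+|\operatorname{curl}d|^2$, the density $2W$ then equals $\kappa|F|^2$ plus a sum of squares. Thus
$$2W=aF:F,\qquad (aF)_j=a_{jl}(d)F_l,\qquad a_{jl}^{\mathsf T}=a_{lj},\qquad a\xi:\xi\ge\kappa|\xi|^2$$
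for all matrices $\xi$. Moreover,
$$h=Pa_{jl}\partial_jF_l+\Theta(d)[F,F],\qquad DF=\nabla w-F\nabla u, \tag{2.2}$$
where $\Theta$ is smooth in $d$, quadratic in $F$, and orthogonal to $d$.

Write $\sigma[G,z]$, $g[G,z]$ and $Q[G,z]$ for the expressions obtained by replacing $(\nabla u,w)$ with $(G,z)$. If $v\in H^1$ is divergence-free, the symmetric part of $\nabla v$ has squared norm $\frac12\|\nabla v\|^2$. Hence (D) gives, for every unit field $d$,
$$\int Q[\nabla v,z]\ge c\big(\|\nabla v\|^2+\|z\|^2\big)\qquad(\operatorname{div}v=0,\ z\perp d). \tag{2.3}$$

We also use the standard linear theory of symmetric hyperbolic systems [14].

**(L)** Let $S^0,\dots,S^n$ be bounded symmetric matrix functions with $c_0\le S^0\le c_0^{-1}$, $\partial_tS^0\in L^\infty$ and $\nabla S^i\in L^\infty_tH^{s-1}$. Let $0\le m\le s$, $Z_0\in H^m$ and $f\in L^1_tH^m$. Then $S^0\partial_tZ+S^j\partial_jZ=f$, $Z(0)=Z_0$, has a unique solution in $L^\infty_tL^2$. It belongs to $C_tH^m$, satisfies the $L^2$ energy identity, and obeys
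$$\|Z\|_{L^\infty_tH^m}\le C_0e^{CT}\big(\|Z_0\|_{H^m}+C\|f\|_{L^1_tH^m}\big).$$
Here $C_0$ depends only on $c_0$, and $C$ depends on the coefficient bounds.

**Proposition 4.** Let $\rho>0$. In place of (D), assume only (2.3) with $z=0$. For any data, (1.1) has a unique solution on some $[0,T]$, where $T>0$ depends only on $\rho$ and an upper bound for $E(0)$. Moreover $U,w\in C([0,T];H^s)$.

This also covers the second regime of [1], in which Parodi's relation holds, $\lambda_1=0$, $\mu_1\ge0$, $\mu_4>0$ and $(1-\delta)\mu_4(\mu_5+\mu_6)\ge2\lambda_2^2$ for some $\delta\in(0,1)$. There Young's inequality gives $\int Q[\nabla v,0]\ge\frac12\delta\mu_4\|\nabla v\|^2$.

*Proof.* Constants in this proof may depend on $\rho$.

*Step 1: an unconstrained system.* Put $b_{jl}=Pa_{jl}P+\delta_{jl}\,d\otimes d$. This tensor is symmetric and uniformly positive. For unit $d$ we have $d\cdot\partial_jF_l=-F_j\cdot F_l$. Therefore
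$$h=b_{jl}\partial_jF_l+|F|^2d+\Theta_1(d)[F,F],\qquad \Theta_1\perp d .$$
For $\frac12\le|d|\le\frac32$, evaluate $P,b,\Theta_1,\sigma,\tau,g$ at $d/|d|$. Treat $F$ as an independent unknown, and consider
$$
\begin{aligned}
&\partial_tu-\mathbb P\operatorname{div}\sigma[\nabla u,0]=\mathbb P\operatorname{div}\big(\sigma[0,Pw]-\tau-u\otimes u\big),\\
&Dd=w,\qquad DF=\nabla w-F\nabla u,\\
&\rho Dw=b_{jl}\partial_jF_l+\big(|F|^2-\rho|w|^2\big)\frac d{|d|^2}+\Theta_1[F,F]+g[\nabla u,Pw].
\end{aligned}\tag{2.4}
$$
Multiply the $F$ equation by $b$ and set $Z=(d-d_0,F,w)$. The last three equations become a symmetric hyperbolic system
$$S^0(d)DZ+S^j(d)\partial_jZ=f,\qquad S^0=\operatorname{diag}(I,b,\rho I).$$
The source $f$ is smooth in $(d,\nabla d_0,u,F,w)$ and affine in $\nabla u$. It vanishes when $(u,\nabla u,F,w)=0$.

*Step 2: a fixed point.* Let $\mathcal B$ be the set of pairs $(\hat u,\hat Z)$ on $[0,T]$ with $\operatorname{div}\hat u=0$, $\hat d(0)=d_0$, and
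$$\|(\hat u,\hat Z)\|_{L^\infty_tH^s}+\|\nabla\hat u\|_{L^2_tH^s}\le R,\qquad \|\partial_t\hat d\|_\infty\le R' .$$
We require $T\le1$ and $R'T\le\frac12$.

Freeze all coefficients and right-hand sides at $(\hat u,\hat Z)$. Solve for $Z$ by (L). Solve the coercive linear equation for $u$ by Fourier truncation. The Moser inequalities and (2.3) give
$$\|Z\|_{L^\infty_tH^s}\le C_0e^{C(R,R')T}\big(\|Z_0\|_{H^s}+C(R)\sqrt T\big),$$
$$\frac d{dt}\|u\|_{H^s}^2+c\|\nabla u\|_{H^s}^2\le C(R)\big(1+\|u\|_{H^s}^2\big).$$
In the second estimate, the commutators with the viscosity tensor are bounded in $L^2$ by $C(R)\|\nabla u\|_{H^{s-1}}$. Also $\partial_td=\hat w-\hat u\cdot\nabla d$. Choosing $R$, then $R'$, then $T$, we obtain a map $\mathcal B\to\mathcal B$.

The set $\mathcal B$ is complete for the norm $\|(u,Z)\|_{L^\infty_tL^2}+\|\nabla u\|_{L^2_tL^2}$. Take two inputs at distance $\eta$. The functions $\nabla Z,\partial_tZ,\nabla u,\nabla\hat u$ are bounded. Hence the difference of the hyperbolic equations has a source of size $C\sqrt T\eta$ in $L^1_tL^2$. The source in the difference of the parabolic equations is the divergence of a term of size $C\sqrt T\eta$ in $L^2_tL^2$.

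For small $T$ the map is therefore a contraction. The same estimate proves uniqueness. Continuity in $H^s$ follows from (L) and from $u\in L^2_tH^{s+1}$, $\partial_tu\in L^2_tH^{s-1}$.

*Step 3: the constraints.* We have $D(F-\nabla d)=-(F-\nabla d)\nabla u$, so $F=\nabla d$. Take the scalar product of the last equation of (2.4) with $d$. For $\zeta=|d|^2-1$ this gives $\rho D^2\zeta=\Delta\zeta$, with zero data. Since
$$\frac d{dt}\big(\rho\|D\zeta\|^2+\|\nabla\zeta\|^2\big)\le2\|\nabla u\|_\infty\|\nabla\zeta\|^2,$$
we get $\zeta=0$. Thus (2.4) reduces to (1.1). ∎

## 3. Estimates uniform in the inertia

Let $0<\rho\le1$, and consider a solution on $[0,T]$. Write $f^\alpha=\partial^\alpha f$ and $Y=(V,\nabla F)=(\nabla U,w)$. Define
$$E_k=\sum_{|\alpha|=k}\int\big(|u^\alpha|^2+\rho|w^\alpha|^2+aF^\alpha:F^\alpha\big)\simeq\|\nabla^kU\|^2+\rho\|\nabla^kw\|^2 .$$
Put $r_0=|F|^2$. For $k\ge1$ put
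$$r_k=\sum_{\substack{\ell\ge1\\ m_0+\dots+m_\ell+\ell=k}}|\nabla^{m_0}Y|\,|\nabla^{m_1}F|\cdots|\nabla^{m_\ell}F|,\qquad q_k=\sum_{i+j=k-1}|\nabla^iY|\,|\nabla^{j+1}U|,$$
$$\mathcal R_k=\|r_k\|^2+\int q_k|\nabla^kU| .$$

We use the following observation repeatedly. *A product of at least two derivatives of $d$, of total order $k+2$, is $O(r_k)$.* For $k=0$ this is the definition. For $k\ge1$, a factor of order at least two is a component of some $\nabla^mY$. If there is no such factor, use $|F|^2=-d\cdot\Delta d\le C|\nabla F|$.

**Lemma 5.** For $0\le k\le s-1$,
$$\|\nabla^{k+1}F\|\le C\big(\|\nabla^kh\|+\|r_k\|\big).$$
For $k=0$ this holds for any unit field with $F\in H^3$.

*Proof.* Let $|\alpha|=k$. By (2.2) and $|d|^2=1$,
$$h^\alpha=Pa_{jl}\partial_jF_l^\alpha+O(r_k),\qquad d\cdot\Delta d^\alpha=O(r_k).$$
Test the first identity with $\Delta d^\alpha=\partial_mF_m^\alpha$. Use the second to remove $P$, and interchange $\partial_j$ and $\partial_m$ by integration by parts. Since $|\nabla a||F^\alpha|\le Cr_k$, we get
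$$\int h^\alpha\cdot\Delta d^\alpha=\sum_m\int a\,\partial_mF^\alpha:\partial_mF^\alpha+O\big(\|r_k\|\|\nabla^{k+1}F\|\big).$$
Sum over $\alpha$ and use $a\ge\kappa$. ∎

**Lemma 6.** There is a nondecreasing function $\Phi_0$ such that, with
$$\varepsilon=\varepsilon(T)=\sqrt\rho\;\Phi_0(X(T))\,X(T),$$
the following hold for $t\le T$:
$$E_0(t)+c\int_0^t\|V\|^2\le E_0(0), \tag{3.1}$$
$$\int_0^t\|h\|^2\le CE_0(0)+\varepsilon, \tag{3.2}$$
$$E_k(t)+c\int_0^t\|\nabla^kY\|^2\le E_k(0)+C\int_0^t\mathcal R_k+\varepsilon\qquad(1\le k\le s-1). \tag{3.3}$$
For $k=s$, (3.3) holds with $\|\nabla^sV\|$ in place of $\|\nabla^sY\|$. Estimate (3.1) also holds when $\rho=0$.

*Proof.* *Step 1: the basic law.* Test (1.1) with $u$ and $w$. Use (2.1) and $\frac d{dt}\int W=-\int h\cdot(w-u\cdot\nabla d)$. This gives $\frac12E_0'+\int Q=0$, and (3.1) follows from (2.3).

*Step 2: differentiated equations.* For $|\alpha|\le s$ let
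$$\Gamma_\alpha=[\partial^\alpha,u\cdot\nabla]w+\partial^\alpha(|w|^2d).$$
The Moser inequalities give
$$\|\Gamma_\alpha\|\le C\big(1+\|F\|_{H^{s-1}}\big)\|V\|_{H^2}\|V\|_{H^s}. \tag{3.4}$$
Now let $1\le|\alpha|=k\le s$. Differentiating $d\cdot w=0$ gives
$$d\cdot w^\alpha=O(r_k),\qquad d\cdot\partial_jw^\alpha=O\big(q_k+|F||\nabla^kV|\big).$$
Both $\sigma$ and $g$ are linear in $V$, with coefficients smooth in $d$. Also $\partial^\alpha\tau=O(r_k)$ and $[\partial^\alpha,u\cdot\nabla]U=O(q_k)$. Leibniz's rule therefore gives
$$
\begin{aligned}
Du^\alpha+\nabla p^\alpha&=\operatorname{div}\big(\sigma[\nabla u^\alpha,Pw^\alpha]+O(r_k)\big)+O(q_k),\\
DF^\alpha&=P\nabla w^\alpha+O\big(q_k+|F||\nabla^kV|\big),\\
\rho Dw^\alpha&=\partial_j(Pa_{jl}F_l^\alpha)+g[\nabla u^\alpha,Pw^\alpha]+O(r_k)-\rho\Gamma_\alpha .
\end{aligned}
$$
Test these equations with $u^\alpha$, $aF^\alpha$ and $w^\alpha$ respectively. The principal elastic terms cancel:
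$$\int aF^\alpha:P\nabla w^\alpha+\int w^\alpha\cdot\partial_j(Pa_{jl}F_l^\alpha)=0.$$
The viscous terms contribute
$$\int Q[\nabla u^\alpha,Pw^\alpha]\ge c\|V^\alpha\|^2-C\|r_k\|^2.$$
For the remaining terms, use $|F||\nabla^kF|\le r_k$ and $|Da||F^\alpha|\le C|w||\nabla^kF|\le Cq_k$. Young's inequality yields
$$E_k'+c\|\nabla^kV\|^2\le C\mathcal R_k+C\rho\|\nabla^kw\|\sum_{|\alpha|=k}\|\Gamma_\alpha\| . \tag{3.5}$$

The resulting energy identity is valid also for $k=s$. Indeed, after multiplying the second equation by $a$, the pair $(F^\alpha,w^\alpha)$ solves a symmetric system with source in $L^2_tL^2$, so (L) applies. Moreover $u^\alpha\in L^2_tH^1$ and $\partial_tu^\alpha\in L^2_tH^{-1}$.

By (3.4), the last term of (3.5) is at most $\sqrt\rho\,\Phi(E)\|V\|_{H^s}^2$. Its time integral has the form of $\varepsilon$. This proves the assertion for $k=s$.

*Step 3: elastic dissipation.* By (2.2), $Dh$ is a sum of products of the types
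$$\nabla^2w,\qquad F\,\nabla V,\qquad V\,\nabla F,\qquad VFF,$$
with coefficients smooth in $d$. Hence
$$\|h\|_{H^{s-1}}\le\Phi(E)E^{1/2},\qquad\|Dh\|_{H^{s-2}}\le\Phi(E)\|V\|_{H^s}. \tag{3.6}$$
Let $|\alpha|=k\le s-1$. Since $\|[\partial^\alpha,u\cdot\nabla]h\|\le C\|\nabla u\|_{H^s}\|h\|_{H^{s-1}}$, we obtain $\|Dh^\alpha\|_{H^{-1}}\le\Phi(E)\|V\|_{H^s}$.

Test the identity $h^\alpha+g^\alpha=\rho(Dw^\alpha+\Gamma_\alpha)$ with $h^\alpha$. This gives
$$\|h^\alpha\|^2\le\|g^\alpha\|^2+2\rho\frac d{dt}\int w^\alpha\cdot h^\alpha-2\rho\langle w^\alpha,Dh^\alpha\rangle_{H^1,H^{-1}}+2\rho\int\Gamma_\alpha\cdot h^\alpha .$$
The last two terms are bounded by $\rho\,\Phi(E)\|V\|^2_{H^s}$. Also $\rho|\int w^\alpha\cdot h^\alpha|\le\sqrt\rho\,\Phi(E)E$. Therefore
$$\int_0^t\|\nabla^kh\|^2\le C\int_0^t\|\nabla^kg\|^2+\sqrt\rho\,\Phi(X(T))X(T).$$
For $k=0$, this and (3.1) give (3.2).

For $k\ge1$ we have $\|\nabla^kg\|\le C(\|\nabla^kV\|+\|r_k\|)$. Lemma 5 then gives
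$$\int_0^t\|\nabla^{k+1}F\|^2\le C\int_0^t\big(\|\nabla^kV\|^2+\mathcal R_k\big)+\sqrt\rho\,\Phi(X(T))X(T).$$
Add a small multiple of this to the integral of (3.5) to obtain (3.3). ∎

**Lemma 7.** Let $\theta=(E_0E_1)^{1/4}$. Then
$$
\begin{aligned}
\mathcal R_1&\le C(1+E_0^{1/2})E_1^{1/2}\|Y\|\|\nabla Y\|&&(n=2),\\
\mathcal R_1&\le C(\theta+\theta^2)\|\nabla Y\|^2&&(n=3),\\
\mathcal R_2&\le C\big(\|F\|_{H^1}^2+E_2^{1/2}\big)\|Y\|_{H^1}\|Y\|_{H^2},\\
\mathcal R_k&\le\Phi(\|F\|_{H^{k-1}})\|Y\|_{H^{k-1}}^2+CE_k^{1/2}\|Y\|_{H^2}\|Y\|_{H^{k-1}}&&(k\ge3).
\end{aligned}
$$

*Proof.* We have $\mathcal R_1=\int|F|^2|Y|^2+\int|Y||\nabla U|^2$.

For $n=2$, bound this by $\|F\|_4^2\|Y\|_4^2+\|Y\|\|\nabla U\|_4^2$, and use $\|f\|_4^2\le C\|f\|\|\nabla f\|$.

For $n=3$, bound it by $\|F\|_3^2\|Y\|_6^2+\|Y\|_6\|\nabla U\|_{12/5}^2$. Then use $\|Y\|_6\le C\|\nabla Y\|$ and
$$\|F\|_3\le C\|U\|_{\dot H^{1/2}}\le C\theta,\qquad\|\nabla U\|_{12/5}^2\le C\|U\|_{\dot H^{5/4}}^2\le C\|U\|_{\dot H^{1/2}}\|\nabla^2U\| .$$

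Next, $r_2\le C(|F||\nabla Y|+|\nabla F||Y|)$. In both dimensions, $\|\nabla Y\|_3^2+\|Y\|_\infty^2\le C\|Y\|_{H^1}\|Y\|_{H^2}$ and $\|F\|_6\le C\|F\|_{H^1}$. This bounds $\|r_2\|^2$.

For $k\ge3$, each product in $r_k$ carries at most $k-1$ derivatives. So $\|r_k\|\le\Phi(\|F\|_{H^{k-1}})\|Y\|_{H^{k-1}}$.

Finally, $\|q_k\|\le C\|Y\|_\infty\|Y\|_{H^{k-1}}$ for every $k\ge2$. ∎

The next lemma reduces the problem to estimates at the $H^1$ level.

**Lemma 8.** There is a nondecreasing function $\Psi\ge1$, independent of $\rho$ and $T$, with the following property. If
$$E(0)+\varepsilon(T)+\sup_{[0,T]}(E_0+E_1)+\int_0^T\|Y\|_{H^1}^2\le K, \tag{3.7}$$
then $X(T)+\int_0^T\|Y\|_{H^{s-1}}^2\le\Psi(K)K$.

*Proof.* Let $2\le k\le s$. Suppose inductively that
$$\sup_{[0,T]}\sum_{j<k}E_j+\int_0^T\|Y\|_{H^{k-1}}^2\le\Phi(K)K .$$
Insert Lemma 7 into (3.3). When $k=2$, absorb the factor $\|\nabla^2Y\|$ by Young's inequality; this is possible because $2\le s-1$. In all cases,
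$$E_k(t)+\frac c2\int_0^t\|\nabla^kY\|^2\le CK+\Phi(K)\int_0^t(1+E_k)\|Y\|_{H^{k-1}}^2,$$
with $V$ in place of $Y$ on the left when $k=s$. Gronwall's inequality bounds the left side by $\Phi(K)K$. This completes the induction. ∎

## 4. Planar coercivity at arbitrary energy

**Lemma 9.** Let $d:\mathbb R^2\to\mathbb S^1$ with $F=\nabla d\in H^3$. Then
$$\|\nabla F\|\le C\,e^{C\|F\|^2}\,\|h\|,$$
where $C$ depends only on the Frank constants.

*Proof.* Write $d=(\cos\phi,\sin\phi)$ with $\phi\in C^2(\mathbb R^2)$. Then $|\nabla\phi|=|F|$ and $|\nabla^2\phi|\le|\nabla F|$. The matrix $m_{jl}=d^\perp\cdot a_{jl}d^\perp$ is symmetric, and $\kappa I\le m\le CI$. By (2.2), for some $C_1>0$,
$$|m_{jl}\partial_j\partial_l\phi|\le|h|+C_1|\nabla\phi|^2 .$$

*Step 1: a maximum principle.* We use the Aleksandrov–Bakelman–Pucci estimate [15, §9.1]. On a planar disc $B$ of radius $r$, it says that $m_{jl}\partial_j\partial_lv\ge-f$ implies
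$$\sup_Bv\le\sup_{\partial B}v+Cr\|f\|_{L^2(B)}.$$
Take $v=\exp\big(\Lambda(\phi-\max_{\partial B}\phi)\big)$ with $\Lambda=C_1/\kappa$. Then $m_{jl}\partial_j\partial_lv\ge-\Lambda v|h|$, so
$$\sup_Bv\le1+Cr\|h\|\sup_Bv.$$
The same argument applies to $-\phi$. Taking logarithms gives
$$\operatorname{osc}_B\phi\le\operatorname{osc}_{\partial B}\phi+Cr\|h\|\qquad\text{whenever } r\|h\|\le c. \tag{4.1}$$

*Step 2: small oscillation at a uniform scale.* Fix $\eta>\|h\|$ and $0<\delta\le c$. Set
$$R_1=\delta/\eta,\qquad R_0=R_1\exp\big(-(1+\|F\|^2)/\delta^2\big).$$
For any centre $x_0$, the Cauchy–Schwarz inequality on circles gives the Courant–Lebesgue bound
$$\int_{R_0}^{R_1}\big(\operatorname{osc}_{\partial B_r(x_0)}\phi\big)^2\,\frac{dr}r\le2\pi\|F\|^2 .$$
So some $r\in[R_0,R_1]$ satisfies $\operatorname{osc}_{\partial B_r(x_0)}\phi\le\sqrt{2\pi}\,\delta$. By (4.1),
$$\operatorname{osc}_{B_{R_0}(x_0)}\phi\le C\delta\qquad\text{for every }x_0 .$$

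*Step 3: absorption.* Let $\phi_*$ be the convolution of $\phi$ with a standard mollifier supported in $B_{R_0}$. Then $\phi-\phi_*\in H^2$ and $\|\phi-\phi_*\|_\infty\le C\delta$. The Gagliardo–Nirenberg inequality $\|\nabla f\|_4^2\le C\|f\|_\infty\|\nabla^2f\|$ and Young's convolution inequality give
$$\|F\|_4^2\le2\|\nabla(\phi-\phi_*)\|_4^2+2\|\nabla\phi_*\|_4^2\le C\delta\|\nabla F\|+CR_0^{-1}\|F\|^2 .$$
By Lemma 5, $\|\nabla F\|\le C(\|h\|+\|F\|_4^2)$. Fix $\delta$, depending only on the Frank constants, so small that the term $C\delta\|\nabla F\|$ is absorbed. Then $\|\nabla F\|\le Ce^{C\|F\|^2}\eta$. Let $\eta\downarrow\|h\|$. ∎

## 5. Proofs of Theorem 1 and Corollary 2

Let $e=E(0)\le M$. If $e=0$ the solution is constant, so assume $e>0$.

**Claim.** There are $\delta=\delta(M)\in(0,1]$ and $L=L(M)\ge1$ such that, for $\rho\le1$ and any solution on $[0,T]$ with data as in Theorem 1,
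$$\varepsilon(T)\le\delta e\quad\Longrightarrow\quad X(T)+\int_0^T\|Y\|_{H^{s-1}}^2\le Le. \tag{5.1}$$
By Lemma 8, it suffices to verify (3.7) with $K=C_Me$.

*The case $n=2$.* Take $\delta=1$. By (3.1), $\|F\|^2\le CM$. Lemma 9, (3.1) and (3.2) give $\int_0^T\|Y\|^2\le C_Me$. By (3.3), Lemma 7 and Young's inequality,
$$E_1(t)+\frac c2\int_0^t\|\nabla Y\|^2\le Ce+C_M\int_0^t\|Y\|^2E_1 .$$
Gronwall's inequality gives (3.7).

*The case $n=3$.* Choose $\theta_*>0$, depending only on the material coefficients, so that $\theta\le\theta_*$ has two consequences. First, by Lemma 7, the term $C\mathcal R_1$ in (3.3) is at most $\frac c2\|\nabla Y\|^2$. Second,
$$\|\nabla F\|\le C\|h\| . \tag{5.2}$$
The latter follows from Lemma 5, since $\|r_0\|\le\|F\|_3\|F\|_6\le C\theta\|\nabla F\|$.

Choose $c_*$ so that (1.3) implies $E_0(0)E_1(0)\le\theta_*^4/3$. Choose $\delta(M)$ so that $E_0(0)\,\delta e\le\theta_*^4/3$. As long as $E_0(0)E_1(t)\le\theta_*^4$, we have $\theta\le\theta_*$, and therefore
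$$E_1(t)+\frac c2\int_0^t\|\nabla Y\|^2\le E_1(0)+\varepsilon .$$
This implies $E_0(0)E_1(t)\le\frac23\theta_*^4$. By continuity, both bounds hold on all of $[0,T]$. Then (5.2), (3.1) and (3.2) give $\int_0^T\|Y\|^2\le Ce$. This proves (3.7), and hence the claim.

*Global existence.* Choose $\rho_*\le1$ so that
$$2L\sqrt{\rho_*}\,\Phi_0(2LM)\le\delta .$$
For $\rho\le\rho_*$, the bound $X(T)\le2Le$ implies $\varepsilon(T)\le\delta e$. By (5.1) it then improves to $X(T)\le Le$. The function $X$ is continuous and $X(0)=e$. So the conclusion of (5.1) holds throughout the maximal existence interval. By Proposition 4 this interval is $[0,\infty)$, and (1.4) follows.

*Persistence of regularity.* Suppose the data are of class $H^k$, with $k>s$, and the solution is already known to be global in the class $H^{k-1}$. Consider a bounded time interval on which the $H^k$ solution exists. With constants now depending on $\rho$ and the lower norms,
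$$\|Y\|_{H^2}\le C,\qquad \|Y\|_{H^{k-1}}^2\le C(1+E_k).$$
Apply (3.4), (3.5) and Lemma 7 with $k$ in place of $s$. They give
$$E_k'+c\|\nabla^kV\|^2\le C(1+E_k)+CE_k^{1/2}\|\nabla^kV\| .$$
Thus $E_k$ cannot blow up in finite time. Induction on $k$ completes the proof of Theorem 1. ∎

*Proof of Corollary 2.* If $(u,d,w)$ solves (1.1), then
$$(\lambda u,\ d,\ \lambda^2w)(\lambda^2t,\lambda x)$$
solves (1.1) with inertial constant $\rho/\lambda^2$.

For (i), take $\lambda^2=\bar\rho/\rho_*(1)$. The quantities $E$ and $X$ change by factors bounded in terms of $\lambda$. For small $\epsilon_0$, the rescaled data satisfy $E(0)\le1$ and (1.3), so Theorem 1 applies.

For (ii), take $\lambda=1/\ell$. The rescaled data are $(u_0,d_0,w_0/\ell)$, and the inertial constant is $\rho\ell^2$. Thus $E(0)$ is independent of $\ell$, and Theorem 1 applies for small $\ell$. The invariance of the physical energy is a change of variables. ∎

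## 6. Proof of Theorem 3

Write $J=h+g$. Thus $J=\rho(Dw+|w|^2d)$ if $\rho>0$, and $J=0$ for the parabolic system.

**Lemma 10.** If $0<\rho\le1$ and $X(T)\le L$, then
$$\rho\sup_{[0,T]}\|J\|^2+\int_0^T\|J\|^2\le C\rho\|J_0\|^2+C(L,T)\rho^2,\qquad \sup_{[0,T]}\|w\|\le C(L,T)(1+\|J_0\|).$$

*Proof.* Write $J=\lambda_1w+f$, where $f=h-\lambda_1\Omega d+\lambda_2PAd$. Estimate (3.6) and the equation $\partial_tu=\mathbb P\operatorname{div}(\sigma-\tau-u\otimes u)$ give
$$\|f\|\le C(L),\qquad\|Df\|\le C(L)(1+\|V\|_{H^s}).$$
Since $J\perp d$, we have $\rho Dw\cdot J=|J|^2$. Hence
$$\frac\rho2\frac d{dt}\|J\|^2+|\lambda_1|\|J\|^2=\rho\int Df\cdot J\le\frac{|\lambda_1|}2\|J\|^2+C\rho^2\|Df\|^2 .$$
Integration gives the first estimate. The second follows from $\lambda_1w=J-f$. ∎

**Lemma 11.** Consider two solutions with inertial constants $\rho,\bar\rho\in[0,1]$ and the same $(u_0,d_0)$. If $X(T),\bar X(T)\le L$, then
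$$\sup_{[0,T]}\big(\|u-\bar u\|^2+\|d-\bar d\|_{H^1}^2\big)+\int_0^T\|V-\bar V\|^2\le C(L,T)\int_0^T\|J-\bar J\|^2 .$$

*Proof.* Tildes denote differences, and $D,P,a,\sigma,g$ refer to the unbarred solution. Constants may depend on $L$. We have $\tilde d\in C_tL^2$, because $\partial_td,\partial_t\bar d\in L^2_tL^2$. Put
$$\beta=1+\|V\|_{H^3}+\|\bar V\|_{H^3},\qquad z=\beta\,(|\tilde u|+|\tilde d|+|\tilde F|).$$
The fields $U,\bar U$ and their gradients are bounded. Also $|w|+|\bar w|+|\nabla\bar w|\le C\beta$. From $d\cdot\tilde w=-\tilde d\cdot\bar w$ we get
$$d\cdot\tilde w=O(z),\qquad d\cdot\partial_j\tilde w=O(z+|\tilde w|).$$
Subtracting the equations and using (2.2) gives
$$
\begin{aligned}
&D\tilde u+\nabla\tilde p=\operatorname{div}\big(\sigma[\nabla\tilde u,P\tilde w]+O(z)\big)+O(z),\\
&D\tilde d=\tilde w+O(z),\qquad D\tilde F=P\nabla\tilde w+O(z+|\tilde V|),\\
&\tilde J=\partial_j(Pa_{jl}\tilde F_l)+g[\nabla\tilde u,P\tilde w]+O(z).
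\end{aligned}
$$
Test with $\tilde u$, $\tilde d$, $a\tilde F$ and $\tilde w$. The principal elastic terms cancel as in Lemma 6. For $\mathcal E=\int(|\tilde u|^2+|\tilde d|^2+a\tilde F:\tilde F)$, estimate (2.3) and Young's inequality give
$$\mathcal E'+c\|\tilde V\|^2\le C\beta^2\mathcal E+C\|\tilde J\|^2 .$$
Since $\mathcal E(0)=0$ and $\int_0^T\beta^2\le C(T+L)$, Gronwall's inequality finishes the proof. ∎

**(b) implies (a) and (1.5).** By Lemmas 10 and 11, the solutions form a Cauchy family as $\rho\to0$ in the norms of (1.5). By interpolation, for every $T$, $(U,d-d_0)$ converges in $C([0,T];H^{s-1})$ and $V$ converges in $L^2(0,T;H^{s-1})$. Also $J\to0$ in $L^2(0,T;L^2)$. The limit therefore solves the parabolic system, and it inherits the uniform bounds by weak lower semicontinuity.

Lemma 11 shows that the parabolic solution is unique. Lemmas 10 and 11 with $\bar\rho=0$ give (1.5).

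For $n=2$, statement (b) always holds by Theorem 1. It remains to prove that (a) implies (b) when $n=3$.

**Step 1: $\liminf_{t\to\infty}\|\nabla\bar U(t)\|=0$.** We omit bars in this step. By (3.1) and $h=-g$, there are times $t_i\to\infty$ with
$$\|\nabla u(t_i)\|+\|h(t_i)\|\to0 .$$
We use a localized Derrick–Pohozaev identity. By (2.1), $\operatorname{div}(\tau-WI)=F^{\mathsf T}h$. In three dimensions, $\operatorname{tr}(\tau-WI)=-W$.

Let $\chi\ge0$ be a cutoff equal to $1$ on $B_1$ and supported in $B_2$. Test the identity with $(x-x_0)\chi((x-x_0)/R)$. For $R\ge1$ this gives
$$\int_{B_1(x_0)}|F|^2\le CR\|F\|\|h\|+C\int_{R\le|x-x_0|\le2R}|F|^2 .$$
Average over $R=1,2,4,\dots,2^{m-1}$ to obtain
$$\sup_{x_0}\int_{B_1(x_0)}|F|^2\le C2^m\|F\|\|h\|+\frac Cm\|F\|^2 .$$
Let $i\to\infty$ and then $m\to\infty$. The left side tends to zero along $t_i$. By (a), $\nabla F$ is uniformly bounded, so $\|F(t_i)\|_\infty\to0$. Lemma 5 now gives
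$$\|\nabla F(t_i)\|\le C\big(\|h(t_i)\|+\|F(t_i)\|_\infty\|F(t_i)\|\big)\to0 .$$

**Step 2: reaching the regime of Theorem 1.** By (3.1), there is $M_0$, independent of $\rho\le1$ and $t$, with $\|U\|^2+\rho\|w\|^2\le M_0$. By Step 1, fix $T$ such that
$$M_0\|\nabla\bar U(T)\|^2\le c_*/2 . \tag{6.1}$$
With a sufficiently large constant $C$, set
$$K=C\big(1+\|U_0\|_{H^s}^2+\|w_0\|_{H^s}^2+(1+T)\bar X(T)\big),\qquad L=\Psi(K)K .$$
Suppose the inertial solution exists on $[0,T']$, with $T'\le T$ and $X(T')\le2L$. Lemmas 10 and 11 give
$$\sup_{[0,T']}\big(\|U-\bar U\|^2+\rho\|w\|^2\big)+\int_0^{T'}\|V-\bar V\|^2\le C'\rho,$$
where $C'$ is independent of $\rho$ and $T'$. Interpolation with the $H^3$ bounds yields
$$\sup_{[0,T']}\big(\|U-\bar U\|_{H^2}^2+\rho\|w\|_{H^2}^2\big)+\int_0^{T'}\|V-\bar V\|_{H^2}^2\le C''\rho^{1/3}. \tag{6.2}$$
Also $\varepsilon(T')\le2L\sqrt\rho\,\Phi_0(2L)$. Hence (3.7) holds on $[0,T']$ for all $\rho$ below a threshold independent of $T'$. Lemma 8 improves the assumed bound to $X(T')\le L$.

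By continuity and Proposition 4, the solution exists on $[0,T]$, with $X(T)\le L$. By (6.1) and (6.2), it satisfies (1.3) at time $T$ when $\rho$ is small. Apply Theorem 1 from time $T$, with $M=L$. This proves (b). ∎

## References

1. N. Jiang, Y.-L. Luo, *On well-posedness of Ericksen–Leslie's hyperbolic incompressible liquid crystal model*, SIAM J. Math. Anal. 51 (2019); arXiv:1709.06370.
2. N. Jiang, Y.-L. Luo, *The zero inertia limit of Ericksen–Leslie's model for liquid crystals*, arXiv:1905.04745.
3. Y. Cai, W. Wang, *Global well-posedness for the three dimensional simplified inertial Ericksen–Leslie systems near equilibrium*, arXiv:1801.01732.
4. J. Huang, N. Jiang, Y.-L. Luo, L. Zhao, *Small data global regularity for 3-D Ericksen–Leslie's hyperbolic liquid crystal model without kinematic transport*, arXiv:1812.08341.
5. J. Huang, N. Jiang, L. Zhao, *Almost global well-posedness of 2-D Ericksen–Leslie's hyperbolic liquid crystal model for small data*, arXiv:2301.06235.
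6. X. Wang, *Global solution of 2D hyperbolic liquid crystal system for small initial data*, arXiv:2403.18385.
7. G. Chechkin, T. Ratiu, M. Romanov, V. Samokhin, *Existence and uniqueness theorems for the full three-dimensional Ericksen–Leslie system*, Math. Models Methods Appl. Sci. 27 (2017), 807–843.
8. G. Chen, T. Huang, W. Liu, *Poiseuille flow of nematic liquid crystals via the full Ericksen–Leslie model*, arXiv:1906.09658.
9. G. Chen, T. Huang, X. Xu, Q. Zhang, *Poiseuille flow of hyperbolic Ericksen–Leslie system in dimension two*, arXiv:2506.01223.
10. Y. Brenier, R. Natalini, M. Puel, *On a relaxation approximation of the incompressible Navier–Stokes equations*, Proc. Amer. Math. Soc. 132 (2004), 1021–1028.
11. M. Paicu, G. Raugel, *Une perturbation hyperbolique des équations de Navier–Stokes*, ESAIM Proc. 21 (2007), 65–87.
12. Z. Lei, D. Li, X. Zhang, *Remarks of global wellposedness of liquid crystal flows and heat flows of harmonic maps in two dimensions*, Proc. Amer. Math. Soc. 142 (2014).
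13. R. Hardt, D. Kinderlehrer, F.-H. Lin, *Existence and partial regularity of static liquid crystal configurations*, Comm. Math. Phys. 105 (1986), 547–570.
14. T. Kato, *The Cauchy problem for quasi-linear symmetric hyperbolic systems*, Arch. Rational Mech. Anal. 58 (1975), 181–205; see also S. Benzoni-Gavage, D. Serre, *Multi-dimensional Hyperbolic Partial Differential Equations*, Oxford, 2007, Chapter 2.
15. D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
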